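\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\title{Polynomial Convergence of Random Subnetworks\\ of Random Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
A sorting network reverses a list of $n$ particles by $\binom n2$ adjacent
swaps. Choose one uniformly, and keep $m$ randomly chosen particles. Angel and
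Holroyd showed that the resulting subnetwork has the same expected number of
swaps in each location as the geometric network of $m$ independent points with
the Archimedes law. Dauvergne showed, without a rate, that its whole law
converges to that of the geometric network for fixed $m$. We prove that the
total variation distance between the two laws is $O(m^4n^{-c})$ for an absolute
constant $c>0$. We also prove that, with probability tending to $1$, every
particle stays within $O(n^{1-c})$ locations of a sine curve. The main tool is
a concentration inequality obtained from the irreducibility of the staircase
Specht module.
\end{abstract}

\section{Introduction}

Place particles $1,\dots,n$ in locations $1,\dots,n$, and let $N:=\binom n2$. A
\textbf{swap} at location $s$ exchanges the particles in locations $s$ and
$s+1$. A \textbf{sorting network} is a sequence $\omega=(s_1,\dots,s_N)$ of
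swap locations that reverses the order of the particles. Each pair of particles
then swaps exactly once. Write $x_a(t)$ for the location of particle $a$ after
$t$ steps, and $\sigma_t(y)$ for the particle in location $y$.

For a set $A$ of $m$ particles, the \textbf{subnetwork} $\omega|_A$ is the
$m$-particle sorting network formed by the swaps among the particles of $A$,
with locations counted within $A$. Let $\omega_n$ be a uniformly random
$n$-particle sorting network and $\mathcal A$ an independent uniformly random
set of $m$ particles. The \textbf{random $m$-out-of-$n$ subnetwork} is
$\omega^n_m:=\omega_n|_{\mathcal A}$.

Put $e(\theta):=(\cos\theta,\sin\theta)$. Given generic points $Z_1,\dots,Z_m$
in the plane, the order of the numbers $\ip{Z_i}{e(\theta)}$ changes by
adjacent swaps as $\theta$ runs from $0$ to $\pi$. A sorting network that arises
in this way is called \textbf{geometric}. Let $\widehat\omega_m$ be the
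geometric network of $m$ independent points with the \textbf{Archimedes law},
which has density $1/(2\pi\sqrt{1-|z|^2})$ on the unit disc. The projection of
this law in any direction is uniform on $[-1,1]$.

Angel and Holroyd \cite{ah} proved that for all $n\ge m$ the expected number of
swaps in location $j$ is the same in $\omega^n_m$ as in $\widehat\omega_m$, and
they computed it. They conjectured that $\omega^n_m$ converges in law to
$\widehat\omega_m$ for fixed $m$. Dauvergne \cite{d} proved this, together with
the sine curve and great circle conjectures of Angel, Holroyd, Romik and Vir\'ag
\cite{ahrv}. His proof builds on \cite{adhv,dv} and uses compactness and ergodic
theorems. It gives no rate of convergence, and we know of no rate in later work.
Our main result is a polynomial one.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that for all $2\le m\le n$,
\[
d_{\mathrm{TV}}\big(\omega^n_m,\widehat\omega_m\big)\le Cm^4n^{-c}.
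\]
Moreover, for all but a fraction $Cn^{-c}$ of the $n$-particle sorting networks
$\omega$, the same bound holds for every $m$ with $\omega|_{\mathcal A}$ in place
of $\omega^n_m$.
\end{thm}

Thus the identity of Angel and Holroyd extends, up to a polynomially small
error, from swap counts to every statistic of the subnetwork, and from the
average over networks to a single typical network. Some error is unavoidable,
since $\omega^4_4$ and $\omega^5_4$ have different laws \cite{w}.

The bound allows $m$ to grow with $n$. The whole network $\omega_n$ is
non-geometric with probability tending to $1$ \cite{agh}. Its subnetworks of
small polynomial size behave in the opposite way.

\begin{cor}\label{geo}
If $m\le n^{c/5}$, then $\omega^n_m$ is geometric with probability at least
$1-Cn^{-c/5}$.
\end{cor}

The proof also gives rates in the limit theorems for trajectories. Define the
\textbf{scaled trajectory} $X_a(t):=(2x_a(t)-n-1)/n$, put $e_t:=e(\pi t/N)$, and
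let $\cW$ denote the $L^1$ Wasserstein distance.

\begin{thm}\label{sine}
There are absolute constants $c,C>0$ such that the following holds with
probability at least $1-Cn^{-c}$. There are points $z_1,\dots,z_n$ in the closed
unit disc, with empirical measure within $\cW$-distance $Cn^{-c}$ of the
Archimedes law, such that the trajectories of $\omega_n$ satisfy
\[
\max_{1\le a\le n}\ \max_{0\le t\le N}\big|X_a(t)-\ip{z_a}{e_t}\big|\le Cn^{-c}.
\]
Furthermore, the path $(x_1(t),\dots,x_n(t))$ stays within $\ell^\infty$-distance
$Cn^{1-c}$ of a great circle of the sphere circumscribing the permutahedron.
\end{thm}

The bound in \cite{d} for the last distance is $o(n)$. Simulations in
\cite{ahrv} suggest that the truth is about $n^{1/2}$. We do not reach this: the
exponent $c$ given by our proof is very small.

\section{Proof of main result}

We start from the following known facts.

\begin{prop}[\cite{s,ahrv}]\label{known}\leavevmode
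\begin{enumerate}[(i)]
\item There are as many $n$-particle sorting networks as standard Young tableaux
of shape $(n-1,\dots,2,1)$.
\item The law of $\omega_n$ is invariant under rotation, reflection and reversal,
which send $(s_1,\dots,s_N)$ to $(s_2,\dots,s_N,n-s_1)$, $(n-s_1,\dots,n-s_N)$
and $(s_N,\dots,s_1)$ respectively.
\item For all $t$ and $k$,
\[
N\,\P(s_t=k)=\frac4\pi\,
\frac{\Gamma(k+\frac12)\Gamma(n-k+\frac12)}{\Gamma(k)\Gamma(n-k)}
=\frac4\pi\sqrt{k(n-k)}\,\Big(1+O\big(\tfrac1k+\tfrac1{n-k}\big)\Big).
\]
\end{enumerate}
\end{prop}

The proof has four parts. In Section \ref{s:alg} we squeeze certain last passage
values of a tableau between two statistics of a sorting network, and we show
that these values are concentrated. In Section \ref{s:rem} we show that locally
they are nearly the same everywhere in the bulk. In Section \ref{s:loc} we
deduce that the same is true of the law of a particle's displacement over a
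short time. In Section \ref{s:glob} we identify that law. This last part follows
the strategy of Dauvergne \cite{d}, who counted the particles that cross a curve
and then inverted an integral transform.

\subsection{Networks and last passage values}\label{s:alg}

A \textbf{cell} is a pair $(a,b)$ with $1\le a<b\le n$. It lies in row $a$ and
column $b$, and has \textbf{content} $a+b$. Order the cells by inclusion of the
intervals $[a,b]$. They form a staircase Young diagram whose corners $(a,a+1)$
are the minimal cells. A \textbf{tableau} is an order-preserving bijection $Q$
from the cells to $[N]:=\{1,\dots,N\}$. Its \textbf{row word} is $r_1\cdots r_N$,
where $r_t$ is the row containing $t$.

A \textbf{chain} in a word is a weakly increasing subsequence, possibly empty.
For a word $r$ and $T\subseteq[n]$, let $G(r;T)$ be the largest total length of a
family of disjoint chains indexed by $T$, in which the chain indexed by $a$ uses
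only letters $\ge a$. Put $G^Q_t(T):=G(r_1\cdots r_t;T)$.

Now consider a network $\omega$ after $t$ steps. Let $u_a$ be the number of
particles $b>a$ that have swapped with $a$, and let $d_b$ be the number of
particles $a<b$ that have swapped with $b$. Write $T(b):=|T\cap[1,b)|$, and put
\[
J^\omega_t(T):=\sum_{a\in T}u_a,\qquad
K^\omega_t(T):=\sum_b\min\{d_b,T(b)\}.
\]
The \textbf{top sets} $T_y:=\{a:x_a(t)>y\}$ satisfy
\begin{equation}\label{top}
d_b\le T_y(b)\ \text{ if }b\in T_y,\qquad d_b\ge T_y(b)\ \text{ if }b\notin T_y.
\end{equation}
In both cases $\min\{d_b,T_y(b)\}$ counts the particles $a<b$ in $T_y$ that have
swapped with $b$. Hence $J^\omega_t(T_y)=K^\omega_t(T_y)$.

\begin{prop}\label{key}\leavevmode
\begin{enumerate}[(i)]
\item There is a bijection $\omega\mapsto Q$ from sorting networks to tableaux
such that
\[
J^\omega_t(T)\le G^Q_t(T)\le K^\omega_t(T)\qquad\text{for all $t$ and $T$.}
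\]
In particular the three quantities are equal when $T$ is a top set.
\item For a uniformly random tableau $Q$, all $t\ge1$, all $T$ and all $v>0$,
\[
\P\big(|G^Q_t(T)-\E G^Q_t(T)|\ge v\big)\le2e^{-v^2/(2t)}.
\]
\end{enumerate}
\end{prop}

Let $\cV$ be the Cartan (highest) component of the $GL_N$-module
$\bigotimes_{a=1}^n\bigwedge^{n-a}\C^N$. Any bijective filling $B$ of the cells
by $[N]$ gives a vector $[B]:=\bigotimes_a\bigwedge_b\mathbf e_{B(a,b)}$. Up to
sign, $[B]$ depends only on the set of entries in each row, and these vectors
form an orthonormal basis for the weight $(1,\dots,1)$ subspace of the tensor
product. Let $\cS$ be the intersection of this subspace with $\cV$. It is the
staircase Specht module, an irreducible unitary representation of the symmetric
group $S_N$. It contains $v_B:=\sum[B']$, where $B'$ runs over the fillings
obtained by permuting the entries of $B$ within columns
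(see \cite[Chapters 7--8]{f}).

For $I\subseteq[N]$ and $T\subseteq[n]$, let $\deg_{I,T}[B]$ be the number of
elements of $I$ in the rows of $B$ indexed by $T$. The degree of any other vector
is the largest degree of a basis vector occurring in it.

\begin{lemma}\label{basis}
There is a basis $(C_Q)$ of $\cS$, indexed by tableaux, such that for all $t,T$
and every nonzero linear combination,
\[
\deg_{[t],T}\sum_Q\alpha_QC_Q=\max\{G^Q_t(T):\alpha_Q\ne0\}.
\]
\end{lemma}

\begin{proof}
Order the basis of $\C^N$ as $\mathbf e_N,\dots,\mathbf e_1$. With this order on
its entries, $Q$ is a standard Young tableau in the usual sense, whose $a$th
column is our row $a$. Let $C_Q$ be the corresponding element of the canonical
basis of $\cV$, specialized at $q=1$. We use the following theorem of Lusztig
\cite[27.1.7 and 27.3.2]{l}. If $\cV$ is the Cartan component of a product
$\cV'\otimes\cV''$ of two irreducible modules, then
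\[
C_Q=C_{Q'}\otimes C_{Q''}+(\text{terms whose second factor has strictly higher
weight than }Q'').
\]
Here weights are compared in the dominance order, and $Q\mapsto Q'\otimes Q''$ is
the embedding of crystals, so $Q=Q'Q''$ in the plactic monoid.

Take $\cV'$ and $\cV''$ to be the Cartan components of the factors with
$a\notin T$ and with $a\in T$ respectively. The degree of a term is the number of
entries $\le t$ in its second factor, and raising the weight of that factor does
not increase this number. Among the $Q$ with $\alpha_Q\ne0$, choose one whose
leading term has the largest degree and, subject to this, for which $Q''$ has
minimal weight. Its leading term cannot cancel. So it remains to show that $Q''$
has exactly $G^Q_t(T)$ entries $\le t$.

The factorization $Q=Q'Q''$ is found by moving the columns indexed by $T$ to the
right, using jeu de taquin on two adjacent columns at a time
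\cite[Appendix A.5]{f}. In each move, a longer column in position $a\in T$ passes
a shorter one in position $a+1\notin T$, and $T$ becomes
$T':=T\cup\{a+1\}\setminus\{a\}$. The move acts on the row word by the usual
bracketing rule: each letter $a+1$ opens a bracket, each $a$ closes one, and
every unmatched $a$ becomes $a+1$.

Let $r$ and $r'$ be the first $t$ letters before and after the move. Let $p$ be
the word listing $T$ in decreasing order with each letter repeated $N+1$ times,
and define $p'$ from $T'$ in the same way. The bracketing rule sends $pr$ to
$p'r'$. It is a power of a crystal operator, so these two words have the same
Robinson--Schensted shape. By Greene's theorem \cite{g}, the largest union of
$|T|$ chains has the same size in both. An optimal union uses every block of the
prefix, so its size for $pr$ is $(N+1)|T|+G(r;T)$. Therefore $G(r;T)=G(r';T')$.
After the last move $T$ is a final segment of $[n]$, and then $G(r;T)$ simply
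counts the letters of $r$ that lie in $T$.
\end{proof}

In the next proof we use the balanced tableaux of Edelman and Greene \cite{eg}.
The fact that they index a basis of $\cS$ is due to Kra\'skiewicz \cite{k}; see
also \cite{fgrs}. The trace argument is that of Ahlswede and Winter \cite{aw}.

\begin{proof}[Proof of Proposition \ref{key}]
(i) Write $\omega\to\omega'$ if $J^{\omega'}_t(T)\le K^\omega_t(T)$ for all
$t,T$. We claim that then $\sigma_t\le\sigma'_t$ lexicographically for every $t$.
If not, the two permutations agree in locations $1,\dots,y-1$, and
$j:=\sigma_t(y)>\sigma'_t(y)$, for some $y$. Let $T$ be the top set $T_y$ of
$\omega'$, and note that $K_t(T)=t-\sum_b(d_b-T(b))_+$ for either network. The
particles in the first $y-1$ locations contribute equally to the two sums. No
other particle contributes for $\omega'$, whereas $d_j=T(j)+1$ for $\omega$. So
$K^\omega_t(T)<K^{\omega'}_t(T)=J^{\omega'}_t(T)$, a contradiction. Thus the
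relation $\to$ has no cycles other than loops.

Let $B_\omega(a,b)$ be the step at which $a$ and $b$ swap. Then
\[
\deg_{[t],T}[B_\omega]=J^\omega_t(T),\qquad
\deg_{[t],T}v_{B_\omega}\le K^\omega_t(T).
\]
Hence $\ip{v_{B_\omega}}{[B_{\omega'}]}$ vanishes unless $\omega\to\omega'$. It
equals $1$ when $\omega=\omega'$, so these numbers form an invertible matrix.
Write $v_{B_\omega}=\sum_Q\alpha_{\omega Q}C_Q$. The matrix is the product of
$(\alpha_{\omega Q})$ and $(\ip{C_Q}{[B_{\omega'}]})$, which are square by
Proposition \ref{known}(i). Both factors therefore have a nonzero term in the
expansion of their determinant. By Lemma \ref{basis}, these terms give bijections
$Q_1,Q_2$ from networks to tableaux such that
\[
G^{Q_1(\omega)}_t(T)\le K^\omega_t(T),\qquad
J^\omega_t(T)\le G^{Q_2(\omega)}_t(T)\qquad\text{for all }\omega,t,T.
\]
It follows that $\omega\to Q_2^{-1}Q_1(\omega)$ for every $\omega$. As there are
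no cycles other than loops, $Q_1=Q_2$.

(ii) Fix $T$. Let $\Pi_j(I)$ be the orthogonal projection of $\cS$ onto its
subspace of vectors with $\deg_{I,T}\le j$, and let
$Y_I:=\sum_{j=0}^{N-1}(1-\Pi_j(I))$. Conjugation by $S_N$ permutes the operators
$Y_I$ as it permutes the sets $I$. By Lemma \ref{basis}, if $|I|=t$ then the
eigenvalues of $Y_I$, with multiplicity, are the numbers $G^Q_t(T)$. Also
$\Pi_j(I\cup\{i\})\le\Pi_j(I)\le\Pi_{j+1}(I\cup\{i\})$, so
$0\le Y_{I\cup\{i\}}-Y_I\le1$. Hence replacing one element of $I$ changes $Y_I$
by at most $1$ in operator norm.

Let $I$ be a uniformly random $t$-element set. Then $\E Y_I$ commutes with $S_N$,
so by Schur's lemma it is the scalar $\E G^Q_t(T)$. Reveal the elements of $I$
one at a time in random order. The conditional laws of $I$ given two possible
values of the next element differ by a transposition, so the martingale
differences $\Delta$ of $Y_I$ have norm at most $1$. Thus
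$e^{\beta\Delta}\le\cosh\beta+\Delta\sinh\beta$ for real $\beta$. Applying the
Golden--Thompson inequality
$\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ at each of the $t$ stages
gives
\[
\E e^{\beta(G^Q_t(T)-\E G^Q_t(T))}
=\frac{\E\operatorname{tr}e^{\beta(Y_I-\E Y_I)}}{\dim\cS}
\le(\cosh\beta)^t\le e^{\beta^2t/2}.
\]
Now use Markov's inequality with $\beta=\pm v/t$.
\end{proof}

\subsection{Removing cells from the staircase}\label{s:rem}

From now on $n$ is large. \textbf{With high probability} (w.h.p.)\ means with
probability $1-O(n^{-A})$ for every $A$, uniformly in the other parameters. Our
random variables are bounded by powers of $n$, so the exceptional events do not
affect estimates of expectations. We use the scales
\[
L=n^{1/100},\qquad\Lambda=(\log L)^4,\qquad\ell\approx L^{1.005},\qquad
w=L^{1.2},\qquad W\approx L^{2.5},
\]
where $\ell$ and $W$ are rounded to multiples of $4$.

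Pair $\omega_n$ with a uniform tableau $Q$ by Proposition \ref{key}(i). Let step
$t$ occur at the $t$th smallest of $N$ independent standard exponential times,
and at that time remove the cell with entry $t$. The remaining diagram $\mu$ is
a Markov chain. It loses a corner $\square$ at rate
$|\mu|f^{\mu-\square}/f^\mu$, where $f^\mu$ counts the standard tableaux of shape
$\mu$. Let $\lambda_\tau(\xi)$ be the rate at time $\tau$ for the corner of
content $\xi$, or $0$ if there is no such corner. Kerov's form of the hook formula
\cite{kerov} states that
\begin{equation}\label{kerov}
\Phi_\tau(z):=\frac{\prod_{a=1}^n(z-2a)}{\prod_{a=1}^{n-1}(z-2a-1)}
\prod_{(a,b)\text{ removed}}\frac1{1-(z-a-b)^{-2}}
=z-n-1-\sum_\xi\frac{\lambda_\tau(\xi)}{z-\xi}.
\end{equation}
In particular $\lambda_\tau(\xi)\le\eta\Im\Phi_\tau(\xi+i\eta)$ for all $\eta>0$.
We also note the identity
\begin{equation}\label{square}
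\Phi_0(z)^2=(z-1)(z-2n-1)\prod_{a=1}^n\frac1{1-(z-2a)^{-2}}.
\end{equation}
Put $R(\xi):=\sqrt{(\xi-1)(2n+1-\xi)}$. The next lemma is a version of the
monotonicity found by Angel, Dauvergne, Holroyd and Vir\'ag \cite{adhv}.

\begin{lemma}\label{mono}
Let $1\le a_1<a_2\le n$, and let $\beta>0$ satisfy
\[
\beta\sqrt{(\xi-2a_1+1)(2a_2+1-\xi)}\le R(\xi)\qquad\text{for }2a_1<\xi<2a_2.
\]
Run the removal process of the smaller staircase $\{(a,b):a_1\le a<b\le a_2\}$ at
speed $\beta$. It can be coupled with the full process so that its set of removed
cells is always contained in that of the full process.
\end{lemma}

\begin{proof}
It suffices to compare the rates at a cell $\square$, of content $\xi$, that is
a corner for both processes while their removed sets are nested. By
\eqref{kerov}, the ratio of the full rate to the small rate at speed $1$ is the
value at $\xi$ of the ratio of the two functions $\Phi$. By \eqref{square}, the
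ratio of the two functions $\Phi_0$ is at least $\beta$ there. A cell removed only
in the full process is incomparable with $\square$, so its content differs from
$\xi$ by at least $2$. It therefore contributes a factor greater than $1$.
\end{proof}

We estimate $\Phi_\tau$ by the method of characteristics, as is done for Dyson
Brownian motion in \cite{hl}.

\begin{lemma}\label{law}
Suppose that $D:=\min\{\xi-1,2n+1-\xi\}\ge W$ and $\tau_*\le2L/R(\xi)$. Then
w.h.p.
\[
|\Phi_{\tau_*}(\xi+i\Lambda)|\le2R(\xi),\qquad
\Phi_{\tau_*}(\xi+iw)=iR(\xi)\big(1+O(L^{-1.3}\log L)\big).
\]
The same holds, with the scales unchanged, for the staircase on $W$ particles.
\end{lemma}

\begin{proof}
Fix $\eta\in\{\Lambda,w\}$ and write $R=R(\xi)$. For $\tau\le\tau_*$ put
\[
\eta_\tau:=\eta+R(\tau_*-\tau),\qquad z_\tau:=\xi+i\eta_\tau,\qquad
\Gamma_\tau:=\log\frac{\Phi_\tau(z_\tau)}{iR}.
\]
Since $\sum_{a\in\Z}(z-2a)^{-2}=\pi^2/(4\sin^2(\pi z/2))$, the product in
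\eqref{square} is $1+O(\eta_0^{-3}+1/D)$ at $z_0$. Hence
$\Gamma_0=O(\eta_0^{-3}+\eta_0/D)$. Stop the process if $|\Gamma_\tau|$ exceeds
$1/\log L$. Until then, \eqref{kerov} gives
\[
|\Phi'_\tau(z_\tau)|\le1+\sum_{\xi'}\frac{\lambda_\tau(\xi')}{|z_\tau-\xi'|^2}
=\frac{\Im\Phi_\tau(z_\tau)}{\eta_\tau}
\le\Big(1+\frac2{\log L}\Big)\frac R{\eta_\tau}.
\]
Removing a cell of content $\xi'$ adds $(z_\tau-\xi')^{-2}+O(|z_\tau-\xi'|^{-4})$
to $\Gamma$, and $\sum_{\xi'}\lambda_\tau(\xi')(z-\xi')^{-2}=\Phi'_\tau(z)-1$.
Therefore
\[
d\Gamma_\tau=\big[\Phi'_\tau(z_\tau)(1-e^{-\Gamma_\tau})-1+O(R\eta_\tau^{-3})\big]
d\tau+dM_\tau,
\]
where $M$ is a martingale. Up to time $\tau$, its jumps are $O(\eta_\tau^{-2})$
and its predictable quadratic variation is $O(q(\eta_\tau)^2)$, where
$q(v):=\min\{v^{-1},L^{1/2}v^{-3/2}\}$. Apply Freedman's inequality on each dyadic
range of $\eta_\tau$. It shows that w.h.p.\ $|M_\tau|\le q(\eta_\tau)\log L$ for
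all $\tau$. On this event,
\[
|\Gamma_\tau|\le B(\eta_\tau)+\Big(1+\frac C{\log L}\Big)
\int_0^\tau\frac{R|\Gamma_{\tau'}|}{\eta_{\tau'}}\,d\tau',
\qquad B(v):=C\Big(q(v)+\frac{\eta_0}D\Big)\log L.
\]
As $\eta_0/\eta\le3L$, Gr\"onwall's inequality yields
\[
|\Gamma_\tau|\le B(\eta_\tau)+\frac C{\eta_\tau}\int_{\eta_\tau}^{\eta_0}B(v)\,dv.
\]
This is $O((\log L)^{-2})$ if $\eta=\Lambda$, and $O(L^{-1.3}\log L)$ if
$\eta=w$. So the process is never stopped, and both claims follow.
\end{proof}

Call an integer $k$ a \textbf{bulk location} if $n^{0.99}\le k\le n-n^{0.99}$.
For such $k$ put
\[
R_k:=R(2k+1)=2\sqrt{k(n-k)}\ge n^{0.995},\qquad\tau_k:=L/R_k.
\]
The contents of the cells along a chain of the row word are strictly increasing.
Indeed, if $(a,b)$ is removed before $(a',b')$ and $a\le a'$, then $b<b'$.

\begin{lemma}\label{reg}
Let $k$ be a bulk location. W.h.p.\ the following hold up to time $\tau_k$.
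\begin{enumerate}[(i)]
\item The removal times at the contents within $n^{0.9}$ of $2k$ are contained in
independent Poisson processes of rate $3\Lambda R_k$, one for each content.
\item Each row within $2n^{0.8}$ of $k$ loses $O(\Lambda L)$ cells.
\item For $|y-k|\le3\ell$, the top set $T_y$ differs from $(y,n]$ only within
distance $O(\Lambda L)$ of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{law}, at each fixed time the rates in question are w.h.p.\ at most
$3\Lambda R_k$. They never exceed $N$, so by Fubini's theorem w.h.p.\ none of
these removals occurs at a rate above $3\Lambda R_k$. Constructing the chain by
thinning Poisson clocks gives (i). If row $a$ has lost $p$ cells, then at least
$p/2$ cells of content $2a+p$ have been removed. So (ii) follows from (i).

For (iii) we first bound the lengths of chains. Suppose the removals at $q$
contents are contained in independent Poisson processes, each with $M$ points on
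average. Then they contain a chain of length $p$ with probability at most
\begin{equation}\label{lis}
\binom qp\frac{M^p}{p!}\le\Big(\frac{e^2qM}{p^2}\Big)^p.
\end{equation}
W.h.p.\ there are at most $n^{1.02}$ steps by time $\tau_k$. While this is so,
\eqref{kerov} and \eqref{square} give $\Phi_\tau(\xi+in^{0.51})=O(n)$ for every
content $\xi$, so all rates are $O(n^{1.51})$. By \eqref{lis}, w.h.p.\ every chain
has length $O(n^{0.77})$. It follows that w.h.p., whenever $a\le y<b$ and
$|y-k|\le3\ell$, every chain with letters in $[a,b)$ has length at most
\begin{equation}\label{lis2}
\max\{C\Lambda L,\ (b-a)/3\}.
\end{equation}
For $b-a>n^{0.8}$ this is the bound just proved. For $b-a\le n^{0.8}$, use (i),
(ii) and \eqref{lis} with $q=O(b-a+\Lambda L)$ and $M=3\Lambda L$.

Fix a step $t$, and let $T=T_y$, $a=\min T$ and $b=\max([n]\setminus T)$. We may
assume that $a\le y<b$. Put $T':=T\cup\{b\}\setminus\{a\}$. Then $T'(i)=T(i)-1$
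for $a<i\le b$, and $T'(i)=T(i)$ otherwise. By Proposition \ref{key}(i) and
\eqref{top},
\[
G_t(T)-G_t(T')\ge K_t(T)-K_t(T')\ge|(a,b]\setminus T|=y-a+1.
\]
On the other hand $T'\supseteq[b,n]$. So from an optimal family for $T$ we get one
for $T'$ by giving every letter $i\ge b$ to the chain indexed by $i$, and
discarding the rest of the chain indexed by $a$. Hence $y-a+1$ is at most
\eqref{lis2}. By reflection, w.h.p.\ so is $b-y$. Adding the two bounds gives
$b-a=O(\Lambda L)$.
\end{proof}

Let $k$ be a bulk location and $|j|\le\ell$. Take the row word up to time
$\tau_k$, subtract $k+j$ from each letter, and keep only the letters in
$(-\ell,\ell]$. Call the result $r$, and put $G_{k,j}(A):=G(r;A)$ for sets of
integers $A\subseteq(-\ell,\ell]$.

\begin{lemma}\label{univ}
There is a deterministic function $\overline G$, not depending on $k$ or $j$,
such that
\[
\E\max_A|G_{k,j}(A)-\overline G(A)|=O(L^{1.98}).
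\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{mono} to the $W$ particles in $k+j+(-W/2,W/2]$, with
$\beta=(1-1/W)R_k/W$. This is allowed because $R(\xi)=R_k(1+O(Wn^{-0.99}))$ on the
relevant range. Multiply all times by $R_k$, so that the time interval becomes
$[0,L]$. The law of the small process then does not depend on $k$ or $j$, up to
translation. Define $\widetilde G(A)$ from it just as $G_{k,j}(A)$ was defined from
the full process. Call a cell \emph{relevant} if it lies in a row of
$k+j+(-\ell,\ell]$ and is removed by time $L$ in the full process. By Lemma
\ref{reg}(ii), w.h.p.\ all relevant cells have contents within $O(\ell)$ of
$\xi_0:=2(k+j)+1$. In particular their chains have length $O(\ell)$.

\emph{Concentration of $\widetilde G$.} Cut $(-\ell,\ell]$ into blocks of length
at most $p:=\lceil L^{0.8}\rceil$, using as few as possible. Call two sets
equivalent if they have equally many elements in each block. There are at most
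$\exp(L^{0.21})$ classes. If $A$ and $A'$ are equivalent, then the $(i+p)$th
element of $A$ is at least the $i$th element of $A'$. Dropping $p$ chains
therefore shows that $|\widetilde G(A)-\widetilde G(A')|=O(p\ell)$.

Now $\widetilde G(A)$ is a difference $G_t(A\cup T_0)-G_t(T_0)$ for the small
tableau, where $T_0$ consists of all rows after the window. The number of steps
$t$ is binomial with mean at most $WL/2$, and each $G_t(T)$ is $1$-Lipschitz in
$t$. So w.h.p.\ we may replace $t$ by its rounded mean, at a cost of $O(L^{1.9})$.
Apply Proposition \ref{key}(ii) with $v=L^{1.9}$ to one set from each class. Each
failure probability is at most $2\exp(-L^{0.3}/2)$. We obtain a deterministic
$\overline G$ such that w.h.p.\ $\max_A|\widetilde G(A)-\overline G(A)|=O(L^{1.9})$.

\emph{The two processes are close.} Give a cell of content $\xi$ the weight
$w^2/((\xi-\xi_0)^2+w^2)$. By \eqref{kerov}, before the change of time the full
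process removes weight at rate $w(\Im\Phi_\tau(\xi_0+iw)-w)$, and similarly for the
small one. By Lemma \ref{law}, after the change of time both expected rates equal
$w(1+O(L^{-1.3}\log L))$. The removed sets are nested, and relevant cells w.h.p.\
have weight at least $1/2$. So at each time in $[0,L]$, the expected number of
relevant cells removed in the full process only is $O(L^{0.9}\log L)$.

Let $\delta:=L^{-0.06}$ and $h:=L^{0.03}$. Call a relevant cell \emph{late} if the
small process removes it after time $L$, or more than $\delta$ later than the full
process. Integrating the last estimate over time, we find that the expected number
of late cells is $O(\delta^{-1}L^{1.9}\log L)$. Call a relevant cell
\emph{crowded} if the full process removes another relevant cell within time
$\delta$ and within content distance $h$ of it. By Lemma \ref{reg}(i), the expected
number of crowded cells is $O(\ell Lh\delta\Lambda^2)$.

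Take a family of at most $2\ell$ disjoint chains for either process. Delete the
late cells, the crowded cells, and the cells whose successor in their chain has
content larger by more than $h$. There are $O(\ell^2/h)$ cells of the last kind.
Any two cells left in one chain are then removed in the same order by both
processes, provided we also delete the predecessor of each late cell. Indeed,
each surviving cell other than the last in its chain is then removed more than
$\delta$ before its original successor in the full process, and none of the cells
involved is delayed by more than $\delta$. Hence
\[
\E\max_A|G_{k,j}(A)-\widetilde G(A)|
=O\big(\delta^{-1}L^{1.9}\log L+\ell Lh\delta\Lambda^2+\ell^2/h\big)=O(L^{1.98}).
\qedhere
\]
\end{proof}

\subsection{Local displacements}\label{s:loc}

Let $I$ be the set of integers in $(-\ell/4,\ell/4]$. For a bulk location $k$,
let $\nu_k$ be the law of the displacement $x_b-b$ at time $\tau_k$, where $b$ is
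uniform in $k+I$. By Lemma \ref{reg}(iii), this displacement is w.h.p.\
$O(\Lambda L)$.

\begin{prop}\label{local}
Let $k,k'$ be bulk locations, and let $V\sim\nu_k$ and $V'\sim\nu_{k'}$ be
independent. Then
\[
\E|V-V'|=\frac4\pi L+O(L^{0.996}).
\]
\end{prop}

\begin{proof}
Take two independent uniform networks, at times $\tau_k$ and $\tau_{k'}$. Primes
refer to the second. We work on the event that Lemma \ref{reg}(iii) holds for
both. Fix $|j|\le\ell/2$, and measure particles and locations from $k$ in the
first network and from $k'+j$ in the second. Let
$\Delta:=\max_A|G_{k,0}(A)-G'_{k',j}(A)|$. By Lemma \ref{univ},
$\E\Delta=O(L^{1.98})$.

Fix $|y|\le\ell/2$, and write $T,T'$ for the top sets $T_y,T'_y$. Each consists of
$\ell-y$ elements of $(-\ell,\ell]$ together with all later particles, so we may
regard both as sets of particles in either network. For such a set, $G_t$ equals
its value in the window plus the number of letters after the window. By
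Proposition \ref{key}(i),
\begin{equation}\label{compare}
\big(K(T')-K(T)\big)+\big(K'(T)-K'(T')\big)\ge-2\Delta.
\end{equation}
Put $E_b:=T'(b)-T(b)$, which vanishes for $b\le-\ell+1$ and for $b>\ell$. By
\eqref{top},
\[
\min\{d_b,T'(b)\}-\min\{d_b,T(b)\}=\mathbf1_{b\notin T}E_b-\beta_b(y),
\]
where
\[
\beta_b(y):=\begin{cases}(d_b-T'_y(b))_+&\text{if }y<x_b,\\
(T'_y(b)-d_b)_+&\text{if }y\ge x_b.\end{cases}
\]
In the same way, the $b$th term of $K'(T)-K'(T')$ is at most
$-\mathbf1_{b\notin T'}E_b$. The linear terms add up to
\[
\sum_bE_b(E_{b+1}-E_b)=-\frac12\sum_b(E_{b+1}-E_b)^2\le0.
\]
So \eqref{compare} gives $\sum_b\beta_b(y)\le2\Delta$.

For $b\in I$ let $q_b:=|T'_{x_b}(b)-d_b|$, which is $O(\Lambda L)$. Since $T'_y(b)$
changes by at most $1$ when $y$ changes by $1$, we have
$\sum_{|y|\le\ell/2}\beta_b(y)\ge\frac12(q_b-1)_+^2$. Thus
$\sum_{b\in I}(q_b-1)_+^2\le4\Delta(\ell+1)$. By the Cauchy--Schwarz inequality,
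\begin{equation}\label{disc}
\E\sum_{b\in I}q_b=O(\ell L^{0.99})\qquad\text{for each }j.
\end{equation}

Next we average over $j$. Let $V_b$ and $V'_a$ be the displacements of particles
$k+b$ and $k'+a$. For fixed $b$, the sum of $T'_{x_b}(b)$ over $j\in I-b$ is
\[
\sum_{i\in I}\#\{a:a<i<a+V'_a-V_b\}=\sum_{a\in I}(V'_a-V_b-1)_++O(\Lambda^2L^2).
\]
Together with \eqref{disc}, this shows that
\[
\E(V'-V)_+=\frac1{|I|}\,\E\sum_{b\in I}d_b+O\big(L^{0.99}+\Lambda^2L^2/\ell\big).
\]
By Lemma \ref{reg}(iii), $\sum_{b\in I}d_b$ differs by $O(\Lambda^2L^2)$ from the
number of swaps at locations in $k+I$. By Proposition \ref{known}(iii), the
expected number of swaps at each of these locations by time $\tau_k$ is
$2L/\pi+O(1)$. Hence $\E(V'-V)_+=2L/\pi+O(L^{0.996})$. Exchange $k$ and $k'$, and
add.
\end{proof}

From here on, $\eps$ denotes a quantity of the form $Cn^{-c}$, with positive
absolute constants that may change from one occurrence to the next.

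If $V,V'$ have distribution functions $F,F'$ and independent copies
$\widetilde V,\widetilde V'$, then
\[
2\int(F-F')^2=2\E|V-V'|-\E|V-\widetilde V|-\E|V'-\widetilde V'|.
\]
By Proposition \ref{local} and the Cauchy--Schwarz inequality on an interval of
length $O(\Lambda L)$, it follows that $\cW(\nu_k,\nu_{k'})\le\eps L$ for all bulk
$k,k'$. By reflection, $\nu_{n-k}$ is the mirror image of $\nu_k$. So by
symmetrizing, truncating and slightly perturbing one of these laws, we obtain a
symmetric random variable $U$ with $1/n\le|U|\le C\Lambda$ such that
\begin{equation}\label{U}
\cW\big(\nu_k,\tfrac\pi2LU\big)\le\eps L\ \text{ for all bulk }k,\qquad
\Big|\E|U-\widetilde U|-\frac8{\pi^2}\Big|\le\eps.
\end{equation}
In particular $\E|U|\le\E|U-\widetilde U|<1$.

\subsection{Identifying the limit}\label{s:glob}

Extend the network to all integer steps by $s_{t+N}=n-s_t$, so that
$X_a(t+N)=-X_a(t)$. Replace time $\tau$ by the angle $\theta=\pi(1-e^{-\tau})$.
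The steps now occur at $N$ independent uniform angles in $[0,\pi]$, repeated with
period $\pi$. Let $X(\theta)$ be the scaled location of a uniformly random
particle at angle $\theta$. By Proposition \ref{known}(ii) this process is
stationary. For $P=(\theta,x)$ and $P'=(\theta',x')$ put
\[
H(P,P'):=2\,\P\big(\text{exactly one of $X(\theta)\le x$ and $X(\theta')\le x'$
holds}\big).
\]
Then $H$ satisfies the triangle inequality, and
\begin{equation}\label{H}
H\big((\theta,x),(\theta,x')\big)\le|x-x'|+\frac2n,\qquad
H\big((0,x),(\pi,-x)\big)\ge2-\frac2n.
\end{equation}
Let $\rho(x):=\sqrt{1-x^2}$ and $\cL(x,v):=\E|\rho(x)U-v|$. Call a Lipschitz path
$\gamma$ on a subinterval of $[0,\pi]$ \textbf{admissible} if
$\rho(\gamma)\ge n^{-1/300}$ and $|\gamma'|\le\Lambda^2\rho(\gamma)$.

\begin{lemma}\label{path}
If the graph of an admissible path $\gamma$ runs from $P$ to $P'$, then
$H(P,P')\le\int\cL(\gamma,\gamma')\,d\theta+\eps$.
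\end{lemma}

\begin{proof}
Starting from the initial angle $\theta_0$, let $k_i$ be the integer nearest to
$n(1+\gamma(\theta_i))/2$, which is a bulk location, and let
$\theta_{i+1}:=\theta_i+\pi(1-e^{-\tau_{k_i}})$. Writing
$\rho_i:=\rho(\gamma(\theta_i))$, we have
$\rho_i(\theta_{i+1}-\theta_i)=(\pi L/n)(1+O(n^{-1/2}))$. Hence there are $O(n/L)$
intervals, and $v_i:=k_{i+1}-k_i=O(\Lambda^2L)$.

Take $j$ uniform in $I$, and apply the triangle inequality along the points with
angles $\theta_i$ and unscaled locations $k_i+j$. A particle with displacement $V$
over the $i$th interval separates the two ends of the $i$th segment for exactly
$|V-v_i|$ integers $j$. So the average of $H$ over that segment is
$\frac2n(\E|V-v_i|+O(\Lambda^4L^2/\ell))$, where $V\sim\nu_{k_i}$. By \eqref{U}
this is at most
\[
\E\big|\rho_i(\theta_{i+1}-\theta_i)U-\gamma(\theta_{i+1})+\gamma(\theta_i)\big|
+\frac{\eps L}n
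\le\int_{\theta_i}^{\theta_{i+1}}\cL(\gamma,\gamma')\,d\theta+\frac{\eps L}n.
\]
The shifts by $j$ at the two ends cost $O(\ell/n)$, by \eqref{H}. So does the final
incomplete interval, by \eqref{H} and Proposition \ref{known}(iii).
\end{proof}

Define $\cL_*$ like $\cL$, with $U$ replaced by a variable with the arcsine density
$1/(\pi\sqrt{1-u^2})$ on $[-1,1]$.

\begin{lemma}\label{arcsine}
We have $|\cL-\cL_*|\le\eps$ everywhere.
\end{lemma}

\begin{proof}
Let $q$ be the quantile function of $|U|$, and let $g(p):=\int_p^1q$ for
$p\in[0,1]$. As $U$ is symmetric,
\begin{equation}\label{leg}
\E|U-v|=\E\max\{|U|,|v|\}=\max_p\big(p|v|+g(p)\big),
\end{equation}
and if $|v|=q(p)$ then the maximum is attained at $p$. The corresponding function
for the arcsine law is $g_*(p)=\frac2\pi\cos\frac{\pi p}2$. So it suffices to show
that $|g-g_*|\le\eps$.

Let $F(h)$ be the area of $\{(x,p)\in[0,1]^2:\rho(x)g(p)>h\}$, and put
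$\Psi(h):=2F(h)+\pi h$. By Lemma \ref{path} and \eqref{H}, there is a fixed
$\eps_0=Cn^{-c}$ such that every admissible path on $[0,\pi]$ from $0$ to $0$ has
$\int\cL\ge2-\eps_0$. We claim that
\begin{equation}\label{sys}
\Psi(h)\ge2-\eps_0\qquad\text{for all }h\ge n^{-1/300}.
\end{equation}
The constant path gives $\pi g(0)\ge2-\eps_0$, which proves this for $h\ge g(0)$.

Let $n^{-1/300}\le h<g(0)$, and recall that $g(0)=\E|U|<1$. Define $x_h>0$ by
$\rho(x_h)g(0)=h$, and define $p(x)$ for $0\le x\le x_h$ by $\rho(x)g(p(x))=h$.
Then $F(h)=\int_0^{x_h}p(x)\,dx$. Since $q\ge1/n$, the function $F$ is Lipschitz,
and for almost every $h$,
\[
-F'(h)=\Theta(h):=\int_0^{x_h}\frac{dx}{\rho(x)q(p(x))}.
\]
Suppose that $\Theta(h)\le\pi/2$. Consider the path that moves from $0$ to $x_h$
at speed $\rho(x)q(p(x))$, rests there for an angle $\pi-2\Theta(h)$, and returns
in the same way. It is admissible. By \eqref{leg},
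$\cL(\gamma,\gamma')=p(\gamma)|\gamma'|+h$ along it, so $\int\cL=\Psi(h)$. Thus
\eqref{sys} holds at $h$. Consequently $\Psi'=\pi-2\Theta<0$ at almost every $h$
where \eqref{sys} fails. A failure would therefore persist up to $h=g(0)$, which is
impossible. This proves \eqref{sys}.

Let $F_*(h):=(1-\pi h/2)_+$. By \eqref{sys}, $\int(F_*-F)_+\le\eps$. Also
\[
\int_0^\infty F=\frac\pi4\int_0^1g=\frac\pi8\,\E|U-\widetilde U|,
\]
which by \eqref{U} is within $\eps$ of $1/\pi=\int F_*$. Hence $\int|F-F_*|\le\eps$.
In other words, if $\Xi,\Xi',\Xi''$ are independent and uniform on $[0,1]$, then
$\cW(\rho(\Xi)g(\Xi'),\frac2\pi\Xi)\le\eps$. Multiply both variables by
$\cos(\pi\Xi''/2)$. The variable $\rho(\Xi)\cos(\pi\Xi''/2)$ is uniform on $[0,1]$,
being the modulus of a coordinate of a uniform point on the sphere. We obtain
\[
\cW\big(\Xi g(\Xi'),\,\Xi g_*(\Xi')\big)\le\eps.
\]

For a smooth $\phi$, the function $\psi(x):=(x\phi(x))'$ satisfies
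$\E\psi(\Xi v)=\phi(v)$. Any $1$-Lipschitz function on $[0,1]$ is within $\delta$ of
a smooth $\phi$ for which $\psi$ is $O(1/\delta)$-Lipschitz. Optimizing over
$\delta$ gives $\cW(g(\Xi'),g_*(\Xi'))\le\eps$. Since $g$ and $g_*$ are decreasing,
this says that $\int|g-g_*|\le\eps$. Both are $O(\Lambda)$-Lipschitz, so
$|g-g_*|\le\eps$.
\end{proof}

\begin{prop}\label{couple}
All but a fraction $\eps$ of the $n$-particle sorting networks have the following
property. There is a coupling of a uniformly random particle $a$ with an Archimedes
point $Z$ such that $\E|X_a(t)-\ip Z{e_t}|\le\eps$ for every $t$.
\end{prop}

\begin{proof}
Let $Z$ be an Archimedes point, and define $H_*$ like $H$, using
$Y(\theta):=\ip Z{e(\theta)}$ in place of $X(\theta)$. We first show that
\begin{equation}\label{HH}
|H-H_*|\le\eps\quad\text{at }\big((0,x),(\theta,y)\big),
\qquad\text{for all }\theta\in[0,\pi]\text{ and }x,y\in[-1,1].
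\end{equation}
Let $\gamma(\theta)=\ip z{e(\theta)}$ with $|z|^2\le1-n^{-1/150}$. This path is
admissible. The variable $Y(\theta)$ has density $1/2$, and given its value,
$Y'(\theta)/\rho(Y(\theta))$ has the arcsine law. Almost surely $Y-\gamma$ has
exactly one zero in $[0,\pi)$. So by Rice's formula, $H_*$ equals
$\int\cL_*(\gamma,\gamma')$ between any two points of the graph of $\gamma$, and
the integral over $[0,\pi]$ is $2$. By Lemmas \ref{path} and \ref{arcsine},
$H\le H_*+\eps$ for each of the two arcs into which $\theta$ cuts the graph. By
\eqref{H}, the two values of $H$ add up to at least $2-2/n$. This proves \eqref{HH}
for $(x,y)=(\gamma(0),\gamma(\theta))$.

By the first bound in \eqref{H}, the estimate extends to the closed ellipse that
supports $(Y(0),Y(\theta))$. It also holds for $y=\pm1$. For fixed $x$, the function
$H_*$ has constant slope $1$ or $-1$ on each of the two remaining intervals of $y$.
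On such an interval $H$ is $1$-Lipschitz up to an error $2/n$, and it is within
$\eps$ of $H_*$ at both ends. This proves \eqref{HH}.

Thus the joint distribution functions of $(X(0),X(\theta))$ and $(Y(0),Y(\theta))$
differ by at most $\eps$. By stationarity,
$|\E X(\theta)X(\theta')-\frac13\cos(\theta-\theta')|\le\eps$ for all
$\theta,\theta'\in[0,\pi]$. Expanding the square gives
\begin{equation}\label{L2}
\E\big(X(\theta)-X(0)\cos\theta-X(\pi/2)\sin\theta\big)^2\le\eps.
\end{equation}
Put $\zeta_a:=(X_a(0),X_a(\lfloor N/2\rfloor))$ and
$\operatorname{err}(t):=\frac1n\sum_a|X_a(t)-\ip{\zeta_a}{e_t}|$. The number of
steps up to angle $\pi t/N$ differs from $t$ by $O(n)$ on average, and each step
moves two particles by $2/n$. So \eqref{L2} gives
$\E\operatorname{err}(t)\le\eps$. Moreover $\operatorname{err}$ is
$O(1/N)$-Lipschitz. Markov's inequality on a grid of steps shows that
$\max_t\operatorname{err}(t)\le\eps$ with probability at least $1-\eps$.

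On this event, every projection of the empirical measure of the $\zeta_a$ is within
$\cW$-distance $\eps$ of the uniform law on $[-1,1]$. So the Fourier transforms of
this measure and of the Archimedes law differ by at most $\eps|v|$ at frequency $v$.
Both measures live on $[-1,1]^2$. Given a $1$-Lipschitz function vanishing at $0$,
cut it off outside a larger square and convolve it with a Gaussian of width
$\delta$. Fourier inversion shows that its integrals against the two measures
differ by $O(\delta+\eps\delta^{-3})$. Optimizing over $\delta$, we find that the
two measures are within $\cW$-distance $\eps$. An optimal coupling of them has the
required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from the second by averaging. Fix a network as in
Proposition \ref{couple}, and fix the value of $\eps\ge1/n$ there. Let $(a_i,Z_i)$,
$1\le i\le m$, be independent copies of the coupling. The $a_i$ are distinct except
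with probability $m^2/n$, and given that they are distinct they form a uniform
$m$-element set. Let $M:=\lceil\eps^{-1/4}\rceil$, and consider the steps
$\lfloor kN/M\rfloor$ for $0\le k\le M$.

The variable $\ip{Z_i-Z_j}{e_t}$ has density at most $1/2$. So at a given step $t$,
the order of $a_i,a_j$ differs from that of $\ip{Z_i}{e_t},\ip{Z_j}{e_t}$ with
probability $O(\sqrt\eps)$. Next consider two different pairs of the points $Z_i$,
and condition on all points except one that belongs only to the second pair. For
both pairs to swap between the same two consecutive chosen steps, this point must
lie in a given strip of width $O(1/M)$. That has probability $O(1/M)$.

Outside an event of probability $O(m^2/n+m^2M\sqrt\eps+m^4/M)=O(m^4\eps^{1/4})$, the
subnetwork and the geometric network therefore have the same order at every chosen
step, and consecutive orders differ by at most one swap. Since each pair swaps only
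once, the two networks are then equal.
\end{proof}

\section{Proofs of additional results}

\begin{proof}[Proof of Corollary \ref{geo}]
The network $\widehat\omega_m$ is geometric, and $m^4n^{-c}\le n^{-c/5}$.
\end{proof}

As in \cite{d}, we pass from most particles to all particles by using the fact that
no pair swaps twice. We also need to know that a particle at the edge leaves it
quickly.

\begin{lemma}\label{edge}
Let $2\le k\le n$, and suppose that $t_k:=\lceil2N\sqrt{k/n}\,\log^2n\rceil\le N$.
W.h.p., for every $t$, the particle in location $n$ at step $t$ is in a location at
most $n+1-k$ at steps $t-t_k$ and $t+t_k$.
\end{lemma}

\begin{proof}
By Proposition \ref{known}(ii) and a union bound, it suffices to show that w.h.p.\
$\sigma_{t_k}(1)\ge k$. Lemma \ref{mono} applies to the particles $1,\dots,k$ with
$\beta=\sqrt{n/k}$. At speed $1$, the small process w.h.p.\ removes all its cells by
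time $\log^2n$. So w.h.p.\ the full process removes the cells
$(k-1,k),(k-2,k),\dots,(1,k)$, necessarily in this order, within $t_k$ steps.

Let $j:=\sigma_{t_k}(1)$. Then $[n]\setminus\{j\}$ is a top set and $u_j=0$, so
$G_{t_k}([n]\setminus\{j\})=t_k$. Thus every letter is covered by an optimal family
of chains. If $j<k$, the row word contains the subsequence $j,j-1,\dots,1$, whose
letters need $j$ different chains. But only $j-1$ of the chains may use letters
$\le j$. Hence $j\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sine}]
Fix a network and a value of $\eps\ge1/n$ as in Proposition \ref{couple}, and put
$\delta:=\eps^{1/4}$. We may assume that the conclusion of Lemma \ref{edge} holds
with $k=\lceil\delta n\rceil+2$. We claim the following.
\begin{itemize}
\item[($*$)] If $|z|\le1$ and $t_1<t_2<t_3\le t_1+N$, then for no particle $a$ do the
three numbers $X_a(t_i)-\ip z{e_{t_i}}$ alternate in sign and exceed $2\delta$ in
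modulus.
\end{itemize}
Indeed, let $(b,Z)$ be the coupling of Proposition \ref{couple}. We have
$|Z-z|\le\delta$ with probability at least $\delta^2/8$, while
$|X_b(t_i)-\ip Z{e_{t_i}}|>\delta$ for some $i$ with probability at most $3\delta^3$.
So some particle $b$ is within $2\delta$ of $\ip z{e_{t_i}}$ at all three steps. If
($*$) failed, $a$ and $b$ would swap twice within $N$ steps.

Fix $a$. Let $z_a$ minimize $\max_{t\in\Z}(X_a(t)-\ip z{e_t})$ over the closed unit
disc, and let $\alpha\le1$ be the minimum. Both terms change sign under
$t\mapsto t+N$, so $\alpha=\max_t|X_a(t)-\ip{z_a}{e_t}|$. Suppose that
$\alpha>4\delta$. Call $e_t$ \emph{active} if $X_a(t)-\ip{z_a}{e_t}=\alpha$. No two
active vectors are opposite. So if $0$ were in their convex hull, there would be
three active angles $\theta_1<\theta_2<\theta_3$ dividing the circle into arcs
shorter than $\pi$. The angles $\theta_1<\theta_3-\pi<\theta_2$ would then
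contradict ($*$).

By optimality, $z_a$ therefore lies on the unit circle and is a positive combination
of active vectors. Write $z_a=e(\phi)$. There are active angles
$\theta_1\le\phi\le\theta_2$ with $\theta_2-\theta_1<\pi$. Since
$\cos(\theta_i-\phi)+\alpha\le1$, both are more than $\alpha/2$ away from $\phi$. Let
$t$ be any step with $|\pi t/N-\phi|\le\alpha/2$, and take $z=e_t$. At both angles
$\theta_i$, the trajectory of $a$ exceeds $\ip z{e(\theta_i)}$ by at least
$\alpha/2>2\delta$. So ($*$) gives $X_a(t)\ge1-2\delta$, and hence $x_a(t)>n+1-k$.

Now let $t$ be the step nearest to $N\phi/\pi$. If $t_k\le\alpha N/(2\pi)-1$, then by
Lemma \ref{edge} the particle in location $n$ at step $t$ is below $a$ at steps
$t\pm t_k$. It swaps with $a$ twice within $N$ steps, which is impossible. So in all
cases $\alpha=O(\sqrt\delta\log^2n)$, which is the required bound on trajectories.

In particular each $z_a$ is within $Cn^{-c}$ of the point $\zeta_a$ from the proof
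of Proposition \ref{couple}. This gives the claim about the empirical measure.
Finally, the vectors $(X_a(0))_a$ and $(X_a(\lfloor N/2\rfloor))_a$ have zero sum and
equal norms. Their inner product is $O(n^{1-c})$, because the coordinates of an
Archimedes point are uncorrelated. Making the second orthogonal to the first while
keeping its norm changes its entries by $O(n^{-c})$. The two vectors then span the
required great circle.
\end{proof}

\section*{Open questions}

\begin{enumerate}[(i)]
\item What are the best exponents? Does Theorem \ref{sine} hold for every $c<1/2$?
For fixed $m$, is $d_{\mathrm{TV}}(\omega^n_m,\widehat\omega_m)$ at most
$n^{-1+o(1)}$?

\item For which $m$ does $\omega^n_m$ cease to be geometric? By Corollary \ref{geo}
and \cite{agh}, the change occurs between a positive power of $n$ and $n$.

\item The bijection in Proposition \ref{key}(i) is unique, since the relation $\to$
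has no cycles other than loops. Is it the Edelman--Greene bijection, up to the
symmetries of the staircase?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{aw} R.~Ahlswede and A.~Winter. Strong converse for identification via
quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002), 569--579.

\bibitem{adhv} O.~Angel, D.~Dauvergne, A.~E. Holroyd and B.~Vir\'ag. The local
limit of random sorting networks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
55 (2019), 412--440.

\bibitem{agh} O.~Angel, V.~Gorin and A.~E. Holroyd. A pattern theorem for random
sorting networks. \emph{Electron. J. Probab.} 17 (2012).

\bibitem{ah} O.~Angel and A.~E. Holroyd. Random subnetworks of random sorting
networks. \emph{Electron. J. Combin.} 17 (2010), Note 23.

\bibitem{ahrv} O.~Angel, A.~E. Holroyd, D.~Romik and B.~Vir\'ag. Random sorting
networks. \emph{Adv. Math.} 215 (2007), 839--868.

\bibitem{d} D.~Dauvergne. The Archimedean limit of random sorting networks.
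\emph{J. Amer. Math. Soc.} 35 (2022), 1215--1267.

\bibitem{dv} D.~Dauvergne and B.~Vir\'ag. Circular support in random sorting
networks. \emph{Trans. Amer. Math. Soc.} 373 (2020), 1529--1553.

\bibitem{eg} P.~Edelman and C.~Greene. Balanced tableaux. \emph{Adv. Math.} 63
(1987), 42--99.

\bibitem{fgrs} S.~Fomin, C.~Greene, V.~Reiner and M.~Shimozono. Balanced labellings
and Schubert polynomials. \emph{European J. Combin.} 18 (1997), 373--389.

\bibitem{f} W.~Fulton. \emph{Young Tableaux}. Cambridge University Press, 1997.

\bibitem{g} C.~Greene. An extension of Schensted's theorem. \emph{Adv. Math.} 14
(1974), 254--265.

\bibitem{hl} J.~Huang and B.~Landon. Rigidity and a mesoscopic central limit theorem
for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory
Related Fields} 175 (2019), 209--253.

\bibitem{kerov} S.~V. Kerov. Anisotropic Young diagrams and Jack symmetric
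functions. \emph{Funct. Anal. Appl.} 34 (2000), 41--51.

\bibitem{k} W.~Kra\'skiewicz. Reduced decompositions in Weyl groups. \emph{European
J. Combin.} 16 (1995), 293--313.

\bibitem{l} G.~Lusztig. \emph{Introduction to Quantum Groups}. Birkh\"auser, 1993.

\bibitem{s} R.~P. Stanley. On the number of reduced decompositions of elements of
Coxeter groups. \emph{European J. Combin.} 5 (1984), 359--372.

\bibitem{w} G.~S. Warrington. A combinatorial version of Sylvester's four-point
problem. arXiv:0910.5945.

\end{thebibliography}
\end{document}
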